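\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}
\setenumerate[1]{label=\textup{(\roman*)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{innermaintheorem}{Theorem}
\newenvironment{maintheorem}[1]
  {\renewcommand\theinnermaintheorem{\ref{#1}}\innermaintheorem}
  {\endinnermaintheorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}

\title[Large exceptional cliques of symmetric matrices]{Exceptional cliques of $2^{n/\mathrm{polylog}(n)}$ symmetric integer matrices}
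\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An exceptional clique in $\Mat_n(\Z)$ is a set of integer matrices whose pairwise differences have determinant $\pm1$. It has at most $2^n$ elements, and Boutros, Cascudo, Cramer, van Gent and Xing constructed examples with $n^2$ elements for infinitely many $n$. We show that for every large $n$ there is one with at least $2^{n/(\log n)^\kappa}$ elements, where $\kappa$ is an absolute constant. The matrices can be taken symmetric. We also show that for $n\times m$ matrices with left-invertible differences the bound $2^n$ is attained whenever $0<m<n$.
\end{abstract}

\maketitle

\section{Introduction}

A subset of a ring $R$ is called an \emph{exceptional clique} if any two distinct elements of it differ by a unit, and the supremum of the sizes of such subsets is the \emph{clique number} $\omega(R)$. Lenstra \cite{Lenstra} used these sets to prove that certain number fields are Euclidean. Rings of integers with cliques of size linear in the degree can be found in his paper and in that of Leutbecher and Niklasch \cite{LN}. We are concerned with the ring $\Mat_n(\Z)$, whose cliques appear in zero-knowledge proofs and in black-box secret sharing \cite{CD09,BC24}.

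The first columns of the matrices in a clique are distinct modulo $2$, so $\omega(\Mat_n(\Z))\le 2^n$. Equality holds for $n\le4$, see \cite{BC24,BCCGX}. For large $n$, the closest earlier work is that of Boutros, Cascudo, Cramer, van Gent and Xing. Their main theorem \cite[Theorem~6.5]{BCCGX} gives a clique of size $(p-1)^2$ in dimension $(p-1)(q-1)/4$, for distinct odd primes $p$ and $q$ with $p\not\equiv\pm1\pmod q$. With $q=5$ this yields $\omega(\Mat_n(\Z))\ge n^2$ for infinitely many $n$. They also construct cliques of $p+1$ symmetric matrices in dimensions $p-1$ and $p$ \cite[Theorem~8.7]{BCCGX}.

Our main result improves the size in both constructions and removes the arithmetic condition on the dimension.

\begin{maintheorem}{thm:main}
There is a constant $\kappa$ such that for every sufficiently large $n$ the ring $\Mat_n(\Z)$ contains an exceptional clique of at least $2^{n/(\log n)^\kappa}$ symmetric matrices.
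\end{maintheorem}

This determines $\log\omega(\Mat_n(\Z))$ up to a power of $\log n$, and likewise for symmetric matrices. We have not been able to remove that last factor. In particular, we do not decide whether $\omega(\Mat_n(\Z))$ grows exponentially, nor the question from \cite{BCCGX} whether it equals $2^n$. Our $\kappa$ is large and one step of the proof is probabilistic, so we obtain no new examples in small dimensions.

We can reach $2^n$ after deleting a single column. Following \cite{BCCGX}, call a subset of $\Hom(\Z^m,\Z^n)$ an exceptional clique if its non-zero differences have left inverses. Cramer and Damg\aa rd \cite{CD09} found such cliques of size $2^m$ for $n=2m-1$. The optimal size $2^n$ is obtained in \cite[Theorem~12.6]{BCCGX} when $n+1$ is a safe prime and $m\le n/2$. At the price of much larger entries, we settle all non-square cases.

\begin{maintheorem}{thm:rect}
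For all $0<m<n$ the largest exceptional clique in $\Hom(\Z^m,\Z^n)$ has exactly $2^n$ elements.
\end{maintheorem}

We sketch the proof of Theorem~\ref{thm:main}. As in \cite{CD09}, we attach to a word $x\in\{0,1\}^m$ a polynomial $f_x$ whose lowest coefficients are the bits of $x$. For $x\ne y$, multiplication by $f_x-f_y$ is a rectangular matrix with a maximal minor equal to $\pm1$. The position of this minor depends on the first index at which $x$ and $y$ differ. We locate it using a system of linear equations whose coefficients come from $f_x+f_y$. The identity $(f_x-f_y)(f_x+f_y)=f_x^2-f_y^2$ then lets us combine the two matrices into a unimodular bilinear form of the shape $A_x-A_y$.

Most of the work goes into keeping the linear system small. It must switch about $m$ variables on or off according to whether two $m$-bit words are equal, and doing this separately for each variable takes about $m^2$ equations. We show that $m(\log m)^{O(1)}$ suffice. Savings from computing many copies of one function are familiar for branching programs, see Potechin \cite{Potechin}. Here we need them already for $m$ copies, and every matrix that we invert has to be unimodular.

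The paper is organized as follows. Section~\ref{sec:prelim} introduces a cost for matrix-valued functions and collects some tools. Section~\ref{sec:and} bounds the cost of many copies of a conjunction, and Section~\ref{sec:eq} deduces a bound for equality. Theorem~\ref{thm:main} is proved in Section~\ref{sec:cliques} and Theorem~\ref{thm:rect} in Section~\ref{sec:rect}. Section~\ref{sec:crypto} records the consequences for secret sharing.

\section{Preliminaries}\label{sec:prelim}

All implied constants are absolute, and logarithms are to base $2$. A function of $m\in\Z_{>0}$ is \emph{polylogarithmic} if it is $O((\log 2m)^\kappa)$ for some constant $\kappa$. An integer matrix has a left inverse if and only if it is injective modulo every prime. If it is moreover square, we call it \emph{unimodular}. We identify the group $\Z[t]_{<a}$ of polynomials of degree less than $a$ with $\Z^a$, listing the lowest coefficient first.

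\begin{lemma}\label{lem:rec}
Let $K\colon\Z_{>0}\to[1,\infty)$, and let $A\ge1$ and $0<\theta<1$ be constants. Suppose that for every large $m$ there is an $m'\le m^\theta$ with $K(m)\le AK(m')$. Then $K$ is polylogarithmic.
\end{lemma}
\begin{proof}
After $O(\log\log m)$ applications of the hypothesis the argument is bounded.
\end{proof}

\begin{theorem}[Hoeffding \cite{Hoeffding}]\label{thm:hoeffding}
Let $Y$ be the mean of $h$ independent random variables in $[0,1]$, or the mean of a uniform sample of size $h$ taken without replacement from a list of numbers in $[0,1]$. For $\eta>0$, each of the events $Y-\E Y\ge\eta$ and $Y-\E Y\le-\eta$ has probability at most $\exp(-2h\eta^2)$. \qed
\end{theorem}

\begin{lemma}\label{lem:cyc}
The cyclotomic polynomials $\Phi_p$ with $p$ prime generate pairwise comaximal ideals of $\Z[t]$. The ring $\Z[t]/(\Phi_p)$ has an exceptional clique of size $p$ containing $0$.
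\end{lemma}
\begin{proof}
Write $[i]=(t^i-1)/(t-1)$. By Euclid's algorithm, $[i]$ and $[k]$ generate the unit ideal when $i$ and $k$ are coprime. This gives the first claim. Since $[i]-[k]=t^k[i-k]$ for $i>k$, it also shows that $[0],\dots,[p-1]$ form a clique modulo $\Phi_p=[p]$, which is the one used in \cite{Lenstra}.
\end{proof}

The next lemma packs many products of integers into one product of polynomials. It is an integral version of the multiplication embeddings of \cite{BMN,CCXY}. We write $*$ for the coordinatewise product.

\begin{lemma}\label{lem:pack}
Let $L(s)$ be the least $L$ for which there are linear maps $\alpha\colon\Z^s\to\Z[t]_{<L}$ and $\beta\colon\Z[t]\to\Z^s$ with $\beta(\alpha(u)\alpha(v))=u*v$ for all $u,v$. Then $L(s)/s$ is polylogarithmic.
\end{lemma}
\begin{proof}
The function $L$ is non-decreasing and $L(1)=1$. As $\alpha$ must be injective, $L(s)\ge s$. Let $p_1,\dots,p_q\ge2L(s)$ be distinct primes. By Lemma~\ref{lem:cyc}, any $q$ polynomials in $\Z[t]_{<L(s)}$ are the residues modulo $\Phi_{p_1},\dots,\Phi_{p_q}$ of a unique integer polynomial of degree less than $\sum_i(p_i-1)$. A product of two elements of $\Z[t]_{<L(s)}$ has degree less than $p_i-1$, so it equals its remainder modulo $\Phi_{p_i}$. Hence $L(qs)\le\sum_i(p_i-1)$. In particular $L$ is finite.

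For large $s$ put $s'=\lceil s^{2/3}\rceil$ and $q=\lceil s/s'\rceil$. By the prime number theorem there are $q$ primes between $2L(s')$ and $4L(s')$. Thus $L(s)\le4qL(s')\le 8sL(s')/s'$, and Lemma~\ref{lem:rec} applies to $L(s)/s$.
\end{proof}

We now define the cost of a matrix-valued function. It is a unimodular variant of the usual linearization of formulas by determinants, as in \cite{Valiant}.

\begin{definition}
Let $D$ be a finite set equipped with a non-empty set of functions $D\to\Z$, called \emph{gates}. A \emph{pencil} of size $s$ is a function $M\colon D\to\Mat_s(\Z)$ of the form
\[M=M_0+U\Delta V,\]
where $M_0,U,V\in\Mat_s(\Z)$ are constant and $\Delta$ is a diagonal matrix of gates. Let $F$ be a matrix of functions $D\to\Z$. A \emph{representation} of $F$ is an identity $F=CM^{-1}B$, where $B$ and $C$ are constant integer matrices and $M$ is a pencil that is unimodular at every point of $D$. The \emph{cost} $c(F)$ is the least size of such an $M$, or $\infty$ if there is none.
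\end{definition}

\begin{lemma}\label{lem:rules}
The cost has the following properties.
\begin{enumerate}
\item A gate has cost at most $2$, and $c(I_r)\le r$. For constant $P$ and $Q$ we have $c(PFQ)\le c(F)$.
\item Each of $F\oplus G$, $F+G$ and $FG$, when defined, has cost at most $c(F)+c(G)$.
\item If $F$ is $r\times r$ and everywhere unimodular, then $c(F^{-1})\le c(F)+r$.
\item Let $D'$ be another set with gates and let $\phi\colon D'\to D$. If $F$ has a representation of size $s$ with diagonal matrix $\Delta$, then $c(F\circ\phi)\le2s+c(\Delta\circ\phi)$.
\end{enumerate}
\end{lemma}
\begin{proof}
A gate $g$ is an entry of the inverse of $\left(\begin{smallmatrix}1&-g\\0&1\end{smallmatrix}\right)$, and the rest of (i) is clear. Let $F=CM^{-1}B$ and $G=C'M'^{-1}B'$. For $F\oplus G$ and $F+G$ we use $M\oplus M'$. For $FG$ and $F^{-1}$ we use respectively
\[\begin{pmatrix}M&-BC'\\0&M'\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}M&B\\C&0\end{pmatrix}.\]
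The first is unimodular, and its inverse has upper right block $M^{-1}BC'M'^{-1}$. The second has determinant $\pm\det F$, and its inverse has lower right block $-F^{-1}$. For (iv), parts (i) and (ii) give $c(M\circ\phi)\le s+c(\Delta\circ\phi)$, and we apply (iii) to $M\circ\phi$.
\end{proof}

We will use (i)--(iii) without comment. A \emph{test} is a function $u\colon D\to\{0,1\}$, and its \emph{sign} is $\hat u=2u-1$.

\begin{lemma}\label{lem:count}
If $u_1,\dots,u_h$ are tests, then every integer-valued function of $u_1+\dots+u_h$ has cost at most $(h+1)\sum_i(1+c(u_i))$.
\end{lemma}
\begin{proof}
Let $P$ be the cyclic shift on $\Z^{h+1}$. Then $P^{u_i}=I+u_i(P-I)$ has cost at most $(h+1)(1+c(u_i))$. The first column of $\prod_iP^{u_i}$ is the standard basis vector with index $\sum_iu_i\in\{0,\dots,h\}$, and we multiply it by a constant row.
\end{proof}

\section{Conjunctions from biased coins}\label{sec:and}

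In this section $T$ is a sufficiently large even integer. A vector $e\in\{0,1\}^T$ is \emph{light} if at most $T/2$ of its entries are $1$. The set $D_T$ consists of the light vectors and the all-one vector $\one$, and its gates are the coordinates $e_1,\dots,e_T$. We will represent the product $e_1\cdots e_T$ at bounded cost per copy.

The first step is a Bernoulli factory in the sense of Keane and O'Brien \cite{KO}: it turns a coin of unknown bias at most $1/2$ into a fair one, but reacts to a coin of bias $1$. Fast factories were studied in \cite{NP,HNP}. We give a direct construction suited to our cost.

\begin{lemma}\label{lem:coin}
There are an absolute constant $\gamma>0$ and a random test $u$ on $D_T$ such that $\E\,c(u)=O(1)$, $\E\,\hat u(\one)=\gamma$, and $\E\,\hat u(e)=0$ for all light $e$.
\end{lemma}
\begin{proof}
For $k\ge0$ put $h_k=8^k$ and $\theta_k=\frac12+2^{-k-2}$. The \emph{density} of a binary word is the mean of its entries. We define $g_k\colon\{0,1\}^{h_k}\to[0,1]$ recursively, starting from $g_0(b)=b$. For $k\ge1$ let $\bar g_k(b)$ be the average of $g_{k-1}$ over all subsequences of $b$ of length $h_{k-1}$. Put $g_k(b)=\bar g_k(b)$ if $b$ has density greater than $\theta_k$, and $g_k(b)=0$ otherwise. Each $g_k$ depends only on the density, vanishes at densities up to $\theta_k$, and equals $1$ at density $1$.

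Let $d_0=g_0$ and $\varepsilon_0=1$. For $k\ge1$ let $d_k=g_k-\bar g_k$. If $d_k(b)\ne0$, then $b$ has density at most $\theta_k$, and $|d_k(b)|$ is at most the probability that a random subsequence of length $h_{k-1}$ has density greater than $\theta_{k-1}$. By Theorem~\ref{thm:hoeffding},
\[|d_k|\le\varepsilon_k:=\exp\bigl(-2h_{k-1}(\theta_{k-1}-\theta_k)^2\bigr)=\exp(-2^{k-6}).\]

Put $\gamma=1/\sum_{k\ge0}\varepsilon_k$. Choose $k$ with probability $\gamma\varepsilon_k$, and then choose $i_1,\dots,i_{h_k}\in\{1,\dots,T\}$ and $\rho\in[-1,1]$ uniformly and independently. Define
\[u(e)=1\quad\Longleftrightarrow\quad \rho\,\varepsilon_k\le d_k(e_{i_1},\dots,e_{i_{h_k}}).\]
By Lemma~\ref{lem:count} we have $c(u)\le3h_k(h_k+1)$, so $\E\,c(u)=O(\sum_k64^k\varepsilon_k)=O(1)$.

Fix $e$, and evaluate the functions above on independent bits whose mean is the density of $e$. Then $\E\bar g_k=\E g_{k-1}$, and hence
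\[\E\,\hat u(e)=\gamma\sum_{k\ge0}\E d_k=\gamma\lim_{k\to\infty}\E g_k.\]
For $e=\one$ the limit is $1$. For light $e$ it is $0$, because Theorem~\ref{thm:hoeffding} gives $\E g_k\le\exp(-2^{k-3})$.
\end{proof}

Next we replace the distribution by a list of polynomial length which is still exactly balanced.

\begin{lemma}\label{lem:balanced}
There is a list of $N\le2T^{18}$ tests on $D_T$, with $N>0$ and total cost $O(N)$, such that exactly $N/2$ of them equal $1$ at each light vector and at least $(\frac12+\gamma')N$ of them equal $1$ at $\one$. Here $\gamma'>0$ is an absolute constant.
\end{lemma}
\begin{proof}
Take $T^3$ independent copies $u_i$ of the test in Lemma~\ref{lem:coin}, and let $S=\sum_i\hat u_i$. By Theorem~\ref{thm:hoeffding}, the probability that $|S(e)-\E S(e)|>2T^2$ for some $e\in D_T$ is at most $2^{T+1}\exp(-2T)<\frac12$. By Markov's inequality we may therefore fix the $u_i$ so that
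\[\sum_ic(u_i)=O(T^3),\qquad S(\one)\ge\tfrac12\gamma T^3,\qquad |S(e)|\le2T^2\ \text{ for all light }e.\]

For each of the $T^{18}$ tuples $(i_1,\dots,i_6)$ we put on our list the test with sign $\hat u_{i_1}\cdots\hat u_{i_6}$. These signs add up to $S^6$. By Lemma~\ref{lem:count} such a test costs at most $7\sum_{\nu}(1+c(u_{i_\nu}))$, so together they cost $O(T^{18})$.

We add $N_0=64T^{12}$ further tests, of which the $i$-th equals $1$ precisely when $i\le(N_0-S^6)/2$. Each is a function of $\sum_iu_i$ and costs $O(T^6)$ by Lemma~\ref{lem:count}, so together they also cost $O(T^{18})$. At a light vector $S^6$ is an even number between $0$ and $N_0$, so the signs of the added tests sum to $-S^6$.

The list has length $N=T^{18}+N_0$. Its signs sum to $0$ at every light vector and to at least $(\gamma/2)^6T^{18}-N_0$ at $\one$. Since $T$ is large, the lemma follows.
\end{proof}

Exact balance allows us to cancel all the ones by means of a square Vandermonde matrix.

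\begin{proposition}\label{prop:and}
On $D_T$ we have $c(e_1\cdots e_T\,I_r)=O(r)$ for all $r\ge T^{37}$.
\end{proposition}
\begin{proof}
Let $u_1,\dots,u_N$ be the list from Lemma~\ref{lem:balanced}, and put $h=N/2$ and $W=\{i\mid u_i(\one)=1\}$. Choose a prime $N<p\le2N$ and let $\mathcal O=\Z[t]/(\Phi_p)$. By Lemma~\ref{lem:cyc} there are units $a_1,\dots,a_N\in\mathcal O$ whose pairwise differences are units. Let $G=\prod_{i\in W}(X-a_i)$, and define units $w_i=a_i^{-h}/G'(a_i)$ for $i\in W$ and $w_i=1$ for $i\notin W$. Consider the matrices
\[E=\diag(u_1,\dots,u_N),\quad P=(a_i^k)_{0\le k<h,\ 1\le i\le N},\quad Q=\diag(w_1,\dots,w_N)P^{\top},\quad H=PEQ.\]

We claim that $H$ is invertible over $\mathcal O$ at every point of $D_T$. At a light vector $E$ selects exactly $h$ columns of $P$. Thus $\det H$ is the square of a Vandermonde determinant times a product of $w_i$, which is a unit. At $\one$ we have
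\[H_{kl}=\sum_{i\in W}\frac{a_i^{k+l-h}}{G'(a_i)}\qquad(0\le k,l<h).\]
If $k+l\ge h$, the exponent lies between $0$ and $\#W-2$, and the sum vanishes by Lagrange interpolation. If $k+l=h-1$, the partial fraction expansion of $1/G$ shows that the sum is the unit $-1/G(0)$. So $H(\one)$ is anti-triangular with units on the anti-diagonal, proving the claim.

The matrix $R'=EQH^{-1}PE$ is an idempotent of trace $h$ with $ER'=R'E=R'$. Hence $R=E-R'$ is an idempotent of trace $\sum_iu_i-h$. In particular $R$ vanishes at every light vector.

Now choose a $\Z$-basis of $\mathcal O$ and regard all these matrices as integer matrices. Then $E$ contains each $u_i$ exactly $p-1$ times, and $H$ is everywhere unimodular of size $(p-1)h$. It follows that $c(R)=O((p-1)N)$. The integer idempotent $R(\one)$ has rank
\[r_0=(p-1)(\#W-h)\ge\gamma'(p-1)N,\]
so there are constant integer matrices $B$ and $C$ with $CR(\one)B=I_{r_0}$. Thus $CRB=e_1\cdots e_T\,I_{r_0}$ has cost $O(r_0)$. Finally $r_0\le N^2\le T^{37}\le r$, so we may take $\lceil r/r_0\rceil$ copies and delete the surplus rows and columns.
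\end{proof}

\section{Equality from coding theory}\label{sec:eq}

From now on the domain is the set of pairs $(x,y)$ of words in $\{0,1\}^m$, whose coordinates we number from $0$ to $m-1$. The gates are all functions of the form $g(x)+g(y)$ with $g\colon\{0,1\}^m\to\Z$. Note that substituting $(\phi(x),\phi(y))$ for $(x,y)$, where $\phi$ is any map between sets of words, sends gates to gates and so does not increase costs.

Let $\delta_m(x,y)$ be $1$ if $x=y$ and $0$ otherwise. We bound its cost by repeated concatenation of Reed--Solomon codes.

\begin{proposition}\label{prop:eq}
There is a polylogarithmic function $K$ with $c(\delta_mI_r)\le K(m)\,r$ for all $r\ge m$.
\end{proposition}
\begin{proof}
Let $K(m)\ge1$ be minimal with this property. It is finite since $\delta_m=\prod_i(x_i+y_i-1)^2$. For arbitrary $r$ we then have $c(\delta_mI_r)\le K(m)(r+m)$.

Let $m$ be large, and put $k=\lfloor m^{1/38}\rfloor$, $T=2k$ and $\ell=\lceil m/k\rceil$. Then
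\[T^{37}\le m,\qquad T\le2^\ell,\qquad T\ell\le4m,\qquad \ell\le m^{38/39}.\]
Embed $\{0,1\}^m$ in the set of polynomials of degree less than $k$ over $\F_{2^\ell}$, and identify this field with $\{0,1\}^\ell$. Evaluation at $T$ distinct points gives maps $\phi_1,\dots,\phi_T\colon\{0,1\}^m\to\{0,1\}^\ell$. Put $e_i=\delta_\ell(\phi_i(x),\phi_i(y))$. The vector $(e_1,\dots,e_T)$ is $\one$ if $x=y$, and is light otherwise. We thus have a map to $D_T$ under which $e_1\cdots e_T$ pulls back to $\delta_m$.

For $r\ge m$, take a representation of size $s=O(r)$ from Proposition~\ref{prop:and}, and suppose that the gate $e_i$ occurs $r_i$ times in it. Lemma~\ref{lem:rules}(iv) gives
\[c(\delta_mI_r)\le2s+\sum_{i=1}^Tc(\delta_\ell I_{r_i})\le2s+K(\ell)(s+T\ell)=O(K(\ell)\,r).\]
Hence $K(m)=O(K(\ell))$, and Lemma~\ref{lem:rec} applies.
\end{proof}

Let $j=j(x,y)$ be the least index with $x_j\ne y_j$, and put $j=m$ if $x=y$. Let $J_m(x,y)$ be the $m\times m$ diagonal matrix with $j$ ones followed by $m-j$ zeros. Write $b_0,\dots,b_{m-1}$ for the standard basis of $\Z^m$, and put $b_m=0$. We define
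\[F_m(x,y)\colon\Z^m\times\Z\to\Z^m\times\Z^m,\qquad(v,\lambda)\mapsto(J_mv,\lambda b_j).\]

\begin{corollary}\label{cor:first}
For $m$ a power of $2$, the ratio $c(F_m)/m$ is polylogarithmic.
\end{corollary}
\begin{proof}
We have $J_1=\delta_1$. Splitting words of length $2m$ into halves $x=(x',x'')$ and $y=(y',y'')$ gives
\[J_{2m}(x,y)=J_m(x',y')\oplus\delta_m(x',y')J_m(x'',y'').\]
Hence $c(J_{2m})\le2c(J_m)+K(m)m$, and $c(J_m)/m$ is polylogarithmic. The column $b_j$ is an affine function of the column $J_m\one$, since $b_j=b_0+\sum_{i<j}(b_{i+1}-b_i)$. Therefore $c(F_m)\le2c(J_m)+1$.
\end{proof}

\section{Cliques from hyperbolic forms}\label{sec:cliques}

We now turn a representation of $F_m$ into a clique. The second component of $F_m$ is only needed in odd dimension.

\begin{proposition}\label{prop:clique}
Let $s=c(F_m)$, let $L=L(s)$ be as in Lemma~\ref{lem:pack}, and put $d=m+2L$. For every $n\ge2(2d+L+s)$ the ring $\Mat_n(\Z)$ contains an exceptional clique of $2^m$ symmetric matrices.
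\end{proposition}
\begin{proof}
Write $F_m=CM^{-1}B$ with $M=M_0+U\Delta V$ and $\Delta=\diag(g(x)+g(y))$, where $g\colon\{0,1\}^m\to\Z^s$. Let $C_1$ and $C_2$ be the upper and lower halves of $C$. With $\alpha$ and $\beta$ as in Lemma~\ref{lem:pack}, put
\[f_x=\sum_{i=0}^{m-1}x_it^i+t^{m+L}\alpha(g(x))\in\Z[t]_{<d}.\]
Fix distinct $x$ and $y$, and write $j=j(x,y)$, $\sigma=f_x-f_y$ and $\tau=f_x+f_y$. The coefficients of $\sigma$ satisfy $\sigma_k=0$ for $k<j$ and $\sigma_j=\pm1$. Let $\beta'\colon\Z[t]\to\Z^s$ be the linear map that divides by $t^{m+L}$, discards the remainder and applies $\beta$. Then
\begin{equation}\label{eq:gates}
\beta'(\tau\alpha(u))=\beta\bigl(\alpha(g(x)+g(y))\,\alpha(u)\bigr)=\Delta u\qquad(u\in\Z^s).
\end{equation}

(\emph{The lattice}) Write $n=2a+\varepsilon$ with $\varepsilon\in\{0,1\}$. Let $\Lambda$ be the group of tuples $\xi=(v,w,w',w'',\lambda)$ with
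\[v=(v_0,\dots,v_{a+d-1})\in\Z^{a+d},\quad w\in\Z^s,\quad w'\in\Z[t]_{<d+L},\quad w''\in\Z^{a-2d-L-s},\quad\lambda\in\varepsilon\Z.\]
It is free of rank $n$. Put $v^-=(v_0,\dots,v_{m-1})$ and $v^+=(v_a,\dots,v_{a+m-1})$. We define two linear maps $\cL,\cM\colon\Lambda\to\Z^a$, both depending on $x$ and $y$. The first is
\[(\cL\xi)_i=\sum_{k=0}^{d-1}\sigma_kv_{i+k}\qquad(0\le i<a).\]
The second is the concatenation of the following five blocks, whose lengths add up to $a$:
\begin{equation}\label{eq:blocks}
\cM\xi=\begin{pmatrix}
w'-\tau\alpha(Vw)\\
M_0w+U\beta'(w')-B(v^--v^+,\lambda)\\
v^++C_1w\\
(v_{a+m},\dots,v_{a+d-1})\\
w''
\end{pmatrix}.
\end{equation}

(\emph{A change of basis}) We claim that
\[\Theta\colon\Lambda\to\Z^a\times\varepsilon\Z\times\Z^a,\qquad\xi\mapsto(\cL\xi,\lambda,\cM\xi)\]
is an isomorphism. Suppose that $\cM\xi=0$, either over $\Z$ or modulo a prime. The first block of \eqref{eq:blocks} and \eqref{eq:gates} give $\beta'(w')=\Delta Vw$. The second block then reads $Mw=B(v^--v^+,\lambda)$. As $M$ is unimodular, we obtain
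\begin{equation}\label{eq:output}
C_1w=J_m(v^--v^+)\qquad\text{and}\qquad C_2w=\lambda b_j.
\end{equation}
The third block becomes $J_mv^-+(I-J_m)v^+=0$. Together with the fourth, it says that $v_i=0$ unless $j\le i<a+j$.

Suppose in addition that $\cL\xi=0$ and $\lambda=0$. The entry $(\cL\xi)_i$ is $\pm v_{i+j}$ plus a combination of later coordinates of $v$, so downward induction from $i=a-1$ gives $v=0$. Then $Mw=0$, and $w$, $w'$ and $w''$ vanish as well. Thus $\Theta$ is injective modulo every prime. Both sides have rank $n$, so the claim follows.

(\emph{The clique}) View $\cM\xi$ as an element of $\Z[t]_{<a}$. Only the first block of \eqref{eq:blocks} depends on $x$ and $y$, and it occupies the lowest coefficients. Hence
\[\cM\xi=\mu_0(\xi)+\tau\mu_1(\xi),\]
where $\mu_1(\xi)=-\alpha(Vw)$ and the linear maps $\mu_0,\mu_1\colon\Lambda\to\Z[t]$ are independent of $x$ and $y$. Let $\langle\cdot,\cdot\rangle$ be the standard inner product of coefficient sequences. For $z\in\{0,1\}^m$ define bilinear forms on $\Lambda$ by
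\begin{align*}
\Psi_z(\xi,\tilde\xi)&=\bigl\langle v,\ f_z\,\mu_0(\tilde\xi)+f_z^2\,\mu_1(\tilde\xi)\bigr\rangle,\\
A_z(\xi,\tilde\xi)&=\Psi_z(\xi,\tilde\xi)+\Psi_z(\tilde\xi,\xi)+\varepsilon\sum_{i=0}^{m-1}z_i\,(C_2w)_i\,(C_2\tilde w)_i.
\end{align*}
The form $A_z$ is integral and symmetric, and it depends only on $z$. Since $f_x^2-f_y^2=\sigma\tau$, we have
\[(\Psi_x-\Psi_y)(\xi,\tilde\xi)=\langle v,\sigma\cdot\cM\tilde\xi\rangle=\langle\cL\xi,\cM\tilde\xi\rangle.\]
By \eqref{eq:output}, on the kernel of $\cM$ the last term of $A_x-A_y$ equals $\varepsilon\sigma_j\lambda\tilde\lambda$. In the coordinates given by $\Theta$, the Gram matrix of $A_x-A_y$ is therefore
\[\begin{pmatrix}0&I_a\\I_a&0\end{pmatrix}\ \text{ if }\varepsilon=0,\qquad\text{and}\qquad
\begin{pmatrix}0&0&I_a\\0&\pm1&*\\I_a&*&*\end{pmatrix}\ \text{ if }\varepsilon=1.\]
In both cases it is unimodular, and this property does not depend on the basis of $\Lambda$. So the Gram matrices of the $A_z$ in one fixed basis form an exceptional clique of size $2^m$.
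\end{proof}

\begin{theorem}\label{thm:main}
There is a constant $\kappa$ such that for every sufficiently large $n$ the ring $\Mat_n(\Z)$ contains an exceptional clique of at least $2^{n/(\log n)^\kappa}$ symmetric matrices.
\end{theorem}
\begin{proof}
By Corollary~\ref{cor:first} and Lemma~\ref{lem:pack}, there is a constant $\kappa_0>0$ such that the threshold in Proposition~\ref{prop:clique} is at most $m(\log m)^{\kappa_0}$ whenever $m$ is a large power of $2$. Put $\kappa=\kappa_0+1$, and let $m$ be a power of $2$ between $n/(\log n)^\kappa$ and twice that number. For large $n$ we have $m(\log m)^{\kappa_0}\le n$, so the proposition applies.
\end{proof}

\begin{remark}
For even $n$ the proof shows that every non-zero difference is an orthogonal sum of hyperbolic planes. In that case we may also use the forms $\Psi_z(\xi,\tilde\xi)-\Psi_z(\tilde\xi,\xi)$, whose differences have Gram matrix $\left(\begin{smallmatrix}0&I_a\\-I_a&0\end{smallmatrix}\right)$ in the coordinates given by $\Theta$. Hence for even $n$ the theorem also holds for alternating matrices.
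\end{remark}

\section{Exceptional cliques in $\Hom(\Z^m,\Z^n)$}\label{sec:rect}

With one row to spare, we can glue solutions modulo different primes. Gluing of this kind was used for black-box secret sharing by Cramer and Xing \cite{CX20}.

\begin{theorem}\label{thm:rect}
For all $0<m<n$ the largest exceptional clique in $\Hom(\Z^m,\Z^n)$ has exactly $2^n$ elements.
\end{theorem}
\begin{proof}
The upper bound follows by reducing the first columns modulo $2$. Deleting columns preserves left-invertibility, so for the lower bound we may take $m=n-1$. Put $N=2^n$, and call a prime \emph{small} if it is less than $N$ and \emph{large} otherwise. For each small $p$, choose $N$ distinct elements of $\F_{p^n}$ and restrict multiplication by them to a hyperplane. This gives $n\times(n-1)$ matrices $B_{p,1},\dots,B_{p,N}$ over $\F_p$ whose pairwise differences are injective.

For $k=0,\dots,n-1$ we construct integer $(k+1)\times k$ matrices $A_1,\dots,A_N$ with two properties. Modulo each small $p$, the matrix $A_i$ is the upper left corner of $B_{p,i}$. Modulo each large prime, $A_i-A_l$ is injective for $i\ne l$. There is nothing to do for $k=0$, and for $k=n-1$ the $A_i$ form the required clique.

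Suppose the matrices are given for some $k<n-1$. We first append a column $c_i$ to each $A_i$, obtaining square matrices $A_i'$. For $i\ne l$ the determinant of $A_i'-A_l'$ is a non-zero linear form in $c_i-c_l$. A coset of a subgroup of finite index in $\Z^{k+1}$ is not covered by finitely many affine hyperplanes. So we can choose the $c_i$ one at a time, in the prescribed residue classes, such that all these determinants are non-zero.

Modulo a large prime $p$, each $A_i'-A_l'$ has a kernel of dimension at most $1$, and for all but finitely many $p$ all these kernels vanish. For each remaining large $p$, we choose rows $r_1,\dots,r_N\in\F_p^{k+1}$ such that $r_i-r_l$ is non-zero on the kernel of $A_i'-A_l'$ whenever that kernel is non-zero. This can be done one row at a time, since $r_i$ has to avoid at most $N-1<p$ affine hyperplanes. By the Chinese remainder theorem there are integer rows with these residues and with the prescribed residues at the small primes. Appending them to the $A_i'$ completes the step.
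\end{proof}

\section{Consequences for secret sharing}\label{sec:crypto}

We recall how a clique $\{A_1,\dots,A_N\}\subseteq\Hom(\Z^m,\Z^n)$ gives a $1$-threshold black-box secret sharing scheme, see \cite{BC24} and \cite[Section~13]{BCCGX}. Let $G$ be any finite abelian group. To share $s\in G^m$, one draws $r\in G^n$ uniformly and gives $r+A_is$ to the $i$-th party. A single share is uniformly distributed, and the difference of two shares determines $s$. Theorems~\ref{thm:main} and~\ref{thm:rect} therefore give the following.

\begin{corollary}
For $N\ge3$ parties there is a $1$-threshold black-box secret sharing scheme with secrets in $G^{n-1}$ and shares in $G^n$, where $n=\lceil\log N\rceil$. For large $N$ there is also one with both secrets and shares in $G^n$, where $n\le\log N\,(\log\log N)^{O(1)}$. \qed
\end{corollary}

For the second kind of scheme, the quadratic cliques of \cite{BCCGX} require $n\ge\sqrt N$.

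\begin{thebibliography}{99}

\bibitem{BC24} C.~Bartoli and I.~Cascudo, \emph{On Sigma-protocols and (packed) black-box secret sharing schemes}, PKC 2024; Cryptology ePrint Archive 2023/1652.

\bibitem{BMN} A.~R.~Block, H.~K.~Maji and H.~H.~Nguyen, \emph{Secure computation with constant communication overhead using multiplication embeddings}, INDOCRYPT 2018.

\bibitem{BCCGX} M.~Boutros, I.~Cascudo, R.~Cramer, D.~van Gent and C.~Xing, \emph{On exceptional cliques in matrix rings}, arXiv:2608.24586 (2026).

\bibitem{CCXY} I.~Cascudo, R.~Cramer, C.~Xing and C.~Yuan, \emph{Amortized complexity of information-theoretically secure MPC revisited}, CRYPTO 2018.

\bibitem{CD09} R.~Cramer and I.~Damg\aa rd, \emph{On the amortized complexity of zero-knowledge protocols}, CRYPTO 2009.

\bibitem{CX20} R.~Cramer and C.~Xing, \emph{Blackbox secret sharing revisited: a coding-theoretic approach with application to expansionless near-threshold schemes}, EUROCRYPT 2020.

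\bibitem{Hoeffding} W.~Hoeffding, \emph{Probability inequalities for sums of bounded random variables}, J. Amer. Statist. Assoc. \textbf{58} (1963), 13--30.

\bibitem{HNP} O.~Holtz, F.~Nazarov and Y.~Peres, \emph{New coins from old, smoothly}, Constr. Approx. \textbf{33} (2011), 331--363.

\bibitem{KO} M.~S.~Keane and G.~L.~O'Brien, \emph{A Bernoulli factory}, ACM Trans. Model. Comput. Simul. \textbf{4} (1994), 213--219.

\bibitem{Lenstra} H.~W.~Lenstra, Jr., \emph{Euclidean number fields of large degree}, Invent. Math. \textbf{38} (1977), 237--254.

\bibitem{LN} A.~Leutbecher and G.~Niklasch, \emph{On cliques of exceptional units and Lenstra's construction of Euclidean fields}, Number Theory (Ulm, 1987), Lecture Notes in Math. 1380, Springer, 1989, 150--178.

\bibitem{NP} \c{S}.~Nacu and Y.~Peres, \emph{Fast simulation of new coins from old}, Ann. Appl. Probab. \textbf{15} (2005), 93--115.

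\bibitem{Potechin} A.~Potechin, \emph{A note on amortized branching program complexity}, CCC 2017; arXiv:1611.06632.

\bibitem{Valiant} L.~G.~Valiant, \emph{Completeness classes in algebra}, STOC 1979, 249--261.

\end{thebibliography}

\end{document}
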